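\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\DeclareMathOperator{\w}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

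\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\newtheorem*{Exs}{Examples}
\newtheorem*{Constr}{Construction}

\title[Cells, Charts and Felts]{\huge Cells, Charts and Felts\\ {\large -- The Rank Theorem without Rank Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map between spaces of power series in $n$ variables which is given by substitution into polynomials is shown to be, on each piece of a countable partition, the product of a linear map with a smooth morphism of varieties. No rank or order condition is needed, and the source may be singular. For substitution into arbitrary power series the statement is true if and only if $n=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $\Ce=k[[x]]$ be the ring of formal power series in $x=(x_1,\ldots,x_n)$, with maximal ideal $\m$. We regard $\Ce^m$ as an affine space of infinite dimension whose coordinates are the coefficients of the series. In the terminology of Bruschek and Hauser \cite{BH}, the polynomial maps $f\colon\Ce^m\to\Ce^p$ between such spaces are {\it textile}, their zero schemes are {\it felts}, and the maps of the special form
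$$f\colon a(x)\mapsto g(x,a(x))$$
are {\it tactile}. For $g\in k[[x]][y]^p$ such a map is defined on $\Ce^m$, and for $g\in k[[x,y]]^p$ on $\m\Ce^m$.

The Rank Theorem \cite[Thm.~1.2]{BH}, which extends a result of Hauser and M\"uller \cite{HM}, transforms a textile map $f=\ell+h$ into its tangent map $\ell$ on an $\m$-adic neighbourhood of $0$ in $\Ce^m$. It has two hypotheses. The {\it Order Condition} says that $h$ is dominated by $\ell$, and the {\it Rank Condition} says that the images of the nearby tangent maps have a common complement. For $n\geq2$ the Rank Condition is a serious restriction: Example~7 of \cite{BH} shows that it can fail for $g=y_1^2-y_2^2$ at points where both partial derivatives are nonzero.

In this paper we remove both hypotheses for tactile maps which are polynomial in $y$, and we allow the source to be a singular felt. Since constant rank is necessary for linearization on a full neighbourhood, the source has to be cut into pieces.

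Write $\A^I=\Spec k[z_i;i\in I]$ for a finite or countable set $I$. Varieties are reduced and of finite type, but may be reducible. A {\it cell} is a subscheme of $\Ce^m$ which is closed in a principal open subset and is isomorphic to $V\times\A^I$ for a smooth affine variety $V$. We say that $f$ {\it splits} on a cell $S$ if $f(S)$ is a cell and there are isomorphisms
$$u\colon S\to V\times\A^I\times\A^J,\qquad v\colon f(S)\to U\times\A^I$$
such that
$$v\circ f\circ u^{-1}=\varphi\times\ell .$$
Here $\varphi\colon V\to U$ is a smooth surjective morphism of smooth affine varieties, and $\ell\colon\A^I\times\A^J\to\A^I$ is the linear projection.

\begin{Thm}[Stratified Rank Theorem]\label{main}
Let $n$ be arbitrary. Let $X\subseteq\Ce^m$ be the felt defined by finitely many elements of $k[[x]][y]$, and let $f\colon X\to\Ce^p$ be induced by $g\in k[[x]][y]^p$. Then $X$ is a disjoint union of countably many cells on each of which $f$ splits.
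\end{Thm}

The partition refers to all points of the scheme $X$, so it remains a partition after any extension of $k$. To compare with \cite{BH}, call $f$ {\it linearizable} at $a\in X(k)$ if there are an $\m$-open neighbourhood $\Omega$ of $a$ in $X(k)$ and textile bijections $u\colon\Omega\to k^I\times k^J$ and $v\colon f(\Omega)\to k^I$, with textile inverses, such that $vfu^{-1}$ is the projection. Fixing a point of $V$ defines an $\m$-open subset of $S(k)$. Hence the restriction of $f$ to each cell of Theorem \ref{main} is linearizable at all its $k$-points.

One would like to have the same theorem for all tactile maps. The next result says how far this is possible.

\begin{Thm}\label{formal}
Let $X\subseteq\m\Ce^m$ and $f\colon X\to\Ce^p$ be given by arbitrary series in $k[[x,y]]$.
\begin{enumerate}
\item[(a)] $X$ is a disjoint union of countably many cells.
\item[(b)] $f$ is linearizable at all points of an $\m$-open dense subset of $X(k)$.
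\item[(c)] For $n=1$ the conclusion of Theorem \ref{main} holds.
\item[(d)] For every $n\geq2$ there is a tactile map $\m\Ce^3\to\Ce^2$ for which it fails.
\end{enumerate}
\end{Thm}

Theorem \ref{main} is also false for general textile maps, with finitely many cells, and in positive characteristic (section \ref{seccounter}).

\begin{Exs}
1. Let $n=1$ and $f(a)=a^2$. One can take as cells $\{0\}$ and the sets $\{\w a=d\}$. On the latter, $V=U=\A^1\setminus\{0\}$ records the leading coefficient, $\varphi$ is the squaring map, and $J$ is empty.

2. After a linear change of $y$, the map induced by $y_1^2-y_2^2$ is the multiplication $(a_1,a_2)\mapsto a_1a_2$. The image of its tangent map is the ideal $(a_1,a_2)$, which for $n\geq2$ jumps when $a_1$ and $a_2$ acquire a common factor. Theorem \ref{main} covers these points as well. For algebraically closed $k$ it follows that the reducible power series form a countable disjoint union of cells (Corollary \ref{chevalley}).
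\end{Exs}

The closest earlier results concern one variable. Denef and Loeser prove that the truncation maps of an arc space are piecewise trivial away from the arcs in the singular locus \cite[Lemma 4.1]{DL}, and \cite[Thm.~5.1]{BH} gives a trivialization on the level of arcs. Hauser and Woblistin \cite{HW} decompose tactile felts for $n=1$ into countably many products of a variety with a free module. They also linearize tactile maps, up to a finite dimensional part, on the sets where a $p\times p$ minor of $\p_yg$ has a given finite order. Their work includes convergent series and perfect fields of positive characteristic, which we do not treat. They point out that in several variables their method gives a proof of Artin approximation; see \cite{Ha}.

Theorem \ref{formal}(a) extends the product decomposition to all $n$. It gives a piecewise answer to the question on the geometry of solution sets in problem (d) of \cite[\S6]{BH}. Its proof stays close to the induction of Artin \cite{Ar} and P\l oski \cite{Pl}. The essential new point of the paper is the treatment of maps.

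Here is the idea. Given $a\in X$ with image $b$, a refinement of P\l oski's theorem embeds a linear space into the fibre $f^{-1}(b)$ so that it passes through $a$. We then construct a cell through $b$ over which this whole parametrization deforms. Popescu's theorem \cite{Po} shows that the obstruction lies along a divisor defined by a function of $b$ alone, and this permits an induction on $n$. Finally, the deformed parametrization is still an embedding. Popescu's theorem plays a related role in the nested approximation theorems \cite{Sp,BPR}.

Sections 2 and 3 provide the tools. Section 4 proves Theorem \ref{main} and parts (a) and (c) of Theorem \ref{formal}. Section 5 contains an application to images and the proofs of parts (b) and (d).

\section{Charts and cells}

We shall construct one cell through each point of $X$. The notions of this section ensure that only countably many cells arise in this way.

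\subsection{Computable series}

Let $c$ be the family of coefficients of the finitely many series which define $X$ and $f$, indexed by their exponents. It generates a countable subfield $k_0$ of $k$, over which $X$ and $f$ are defined. The letters $K_0$ and $K$ denote extensions of $k_0$.

Let $\Lambda$ be a $K$-algebra and $\omega$ a countable family in $\Lambda$. A second family in $\Lambda$ is {\it computable from $\omega$} (over $K$) if there are a finite list $\kappa$ of elements of $K$, called the {\it constants}, and an algorithm with the following property: for each index it returns a polynomial with rational coefficients in symbols for $\kappa$, $c$ and $\omega$, whose value is the member with this index. If $\omega$ is empty we just say {\it computable}. Power series, and vectors of them, are identified with their families of coefficients. The algorithm works with symbols only and never tests whether an element of $\Lambda$ vanishes.

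Computability is transitive. It is preserved by ring operations, derivatives, substitution of series without constant term, and inversion of series whose constant term lies in $K^\times$. It is also preserved by Weierstrass preparation of, and division by, a series whose restriction to the $x_n$-axis has its lowest coefficient in $K^\times$. Indeed, in each case the usual recursion gives every coefficient of the result by a polynomial formula. The same applies to the fixed point of a contraction built from these operations, since its $i$-th iterate is correct modulo terms of order $i$.

\subsection{Models and charts}

Let $z=(z_i)$ be finitely or countably many variables, together with {\it marked values} $z_i^\circ\in K$. A {\it model} of a vector $a$ of power series over $K$ is a vector $\ba$ of power series over $K[z]$ which is computable from $z$ and specializes to $a$ at $z=z^\circ$. Thus $a$ has a model over $K[z]$ exactly when it is computable from $z^\circ$. A model $\ba$ is a {\it chart at $a$} if, conversely, $z$ is computable from $\ba$.

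{\it Freezing} means replacing finitely many $z_i$ by $z_i^\circ$ and deleting them from the list of variables. It preserves models and charts. By freezing we can make any finite number of coefficients of $\ba$ equal to those of $a$.

\begin{Lem}\label{spread}
Let $\ba$ be a chart at $a\in K[[x]]^m$, and assume that the coefficients of $a$ generate $K$ over $k_0$. After freezing, there is a finitely generated $k_0$-algebra $R\subseteq K$, containing the frozen values, such that $\ba$ defines an isomorphism of $\Spec R[z]$ onto a subscheme of $\Ce^m$ over $k_0$ which contains $a$ and is closed in a principal open subset. One may prescribe finitely many elements of $R$ and finitely many variables to be frozen. As $K$, $a$ and $\ba$ vary, only countably many subschemes arise.
\end{Lem}

\begin{proof}
Let $\kappa$ consist of the prescribed elements and the constants of the two algorithms which belong to the chart. Write $\kappa_j=P_j(a)/P_0(a)$, with polynomials $P_j$ over $k_0$ in the coefficients of $a$. Freeze the prescribed variables and all those which occur in the $P_j(\ba)$, $j\geq0$. Then $P_j(\ba)=P_j(a)$. Let $R$ be generated by $\kappa$, $1/P_0(a)$ and the frozen values.

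The $k_0$-algebra generated by the coefficients of $\ba$ and by $1/P_0(\ba)$ lies in $R[z]$ and contains $\kappa$. Before freezing, every variable was a polynomial over $k_0$ in $\kappa$ and the coefficients of $\ba$. So this algebra contains the frozen values and the remaining variables, and equals $R[z]$. Hence $\ba$ is a closed embedding into $\{P_0\neq0\}$. Its image is determined by $P_0$, a finitely generated $k_0$-algebra, a finite list of its elements and an algorithm. There are countably many such data up to isomorphism.
\end{proof}

\begin{Lem}\label{partition}
Let $f$ be textile, and let $S_1,S_2,\ldots$ be subschemes of $\Ce^m$. Assume that $f$ maps each $S_i\cong V\times\A^I\times\A^J$ into some $T_i\cong U\times\A^I$ as $\varphi\times\ell$, where $S_i$ and $T_i$ are closed in principal open subsets, $\varphi$ is any morphism of affine varieties, and $\ell$ is the projection. Then the intersection of $\bigcup S_i$ with any Zariski-open set is a countable disjoint union of cells on which $f$ splits.
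\end{Lem}

\begin{proof}
Call a set {\it basic} if it is given by finitely many polynomial equations and one inequation. The complement of $\{P_0\neq0,\ P_1=P_2=\cdots=0\}$ is the disjoint union of the basic sets $\{P_0=0\}$ and $\{P_1=\cdots=P_{j-1}=0,\ P_0P_j\neq0\}$, $j\geq1$. Every ideal of the coordinate ring of $\Ce^m$ is countably generated, and finite intersections of basic sets are basic. Hence the part of $S_i\setminus(S_1\cup\cdots\cup S_{i-1})$ in the given open set is a countable disjoint union of basic subsets of $S_i$.

A basic subset of $S_i$ involves finitely many coordinates of $\A^I\times\A^J$. Move these into the factor $V$, and those from $I$ also into $U$. The subset is then obtained by replacing $V$ with a closed subvariety $V_1$ of a principal open subset. By generic smoothness, some nonempty smooth principal open subset of $V_1$ is mapped smoothly onto a smooth principal open subset of a closed subvariety of $U$. Noetherian induction on $V_1$ finishes the proof.
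\end{proof}

\begin{Prop}\label{criterion}
Let $X\subseteq\Ce^p\times\Ce^m$ be a felt defined over $k_0$, and let $f$ be the projection to $\Ce^p$. For a point $(b,a)$ of the $k_0$-scheme $X$, let $K$ be its residue field and $K_0\subseteq K$ that of $b$. Suppose that for every such point there are
\begin{enumerate}
\item[(i)] a chart $\bb$ at $b$ over $K_0[z]$, and
\item[(ii)] after freezing and adjoining further variables $z'$, a chart at $(b,a)$ over $K[z,z']$ which has the form $(\bb,\ba)$ and satisfies the equations of $X$.
\end{enumerate}
Then $X$ is a countable disjoint union of cells on which $f$ splits.
\end{Prop}

\begin{proof}
Lemma \ref{spread}, applied to $\bb$, gives $T\cong\Spec R_0[z_i;i\notin I_0]$ with $I_0$ finite. Apply it next to $(\bb,\ba)$. We require that the variables in $I_0$ be frozen, and that $R$ contain $R_0$ and all values frozen so far. This gives a subscheme $S\cong\Spec R[z_i,z';i\notin I_1]$ of $X$ through $(b,a)$, with $I_1\supseteq I_0$ finite. Put $V=\Spec R$ and $U=\Spec R_0[z_i;i\in I_1\setminus I_0]$. Then $f\colon S\to T$ is $\varphi\times\ell$, where $\varphi$ is given by $R_0\subseteq R$ and $z_i\mapsto z_i^\circ$. Only countably many $S$ occur, and they cover $X$. Apply Lemma \ref{partition} over $k_0$ and extend scalars to $k$.
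\end{proof}

\subsection{Division operators}

As in \cite{BH}, a linear map is {\it $\Gamma$-shifting} if it raises orders by at least $\Gamma\in\Z$. Write $\Ce_i=K[[x_1,\ldots,x_i]]$. A {\it nested space} is a finite product $E=\prod_j\Ce_{n_j}$, and $\m^NE$ is its subspace of vectors of order $\geq N$.

A {\it division operator} is a linear map between nested spaces whose entries are finite sums of compositions of the following maps: multiplication by an element of $\Ce_i$; the quotient $\Ce_i\to\Ce_i$ of the division by a monic $q\in\Ce_{i-1}[x_i]$ whose degree equals its order; and a coefficient $\Ce_i\to\Ce_{i-1}$ of the remainder of such a division. These operators are textile, so they extend to series with coefficients in any $K$-algebra.

\begin{Lem}\label{truncate}
Let $\sigma$ be a division operator. For large $N$ let $\sigma_N$ be obtained by truncating modulo $\m^N$ the finitely many series which occur in $\sigma$. There is a $\lambda$, independent of $N$, such that $\sigma_N$ is $(-\lambda)$-shifting and $\sigma_N-\sigma$ is $(N-\lambda)$-shifting. Moreover, $\sigma_N(b)$ is computable from $b$.
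\end{Lem}

\begin{proof}
It suffices to treat a single division $b=qQ+B$. The initial form of $q$ is monic in $x_i$ of degree $d=\deg q$. Hence $\w Q\geq\w b-d$ and $\w B\geq\w b$. If $b=q_NQ_N+B_N$ is the division by the truncation of $q$, then
$$q_N(Q_N-Q)+(B_N-B)=(q-q_N)Q$$
has order at least $N+\w b-d$. The same estimates apply to this division and give the assertion. The last statement holds because $\sigma_N$ involves only finitely many elements of $K$.
\end{proof}

\section{Parametrization and lifting of solutions}

\subsection{Reduction of the number of variables}

This subsection recalls the induction step of \cite{Ar,Pl} in the form we need; compare also \cite{Dr} and \cite[\S5.2]{BH}. We give the proofs because computability has to be tracked.

Fix a countable family $\omega$ in $K$ and a vector $a\in K[[x]]^m$ with $a(0)=0$. A {\it relation} of $a$ is a series in $K[[x,y]]$ which is computable from $\omega$ and vanishes at $y=a$.

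\begin{Lem}\label{jacobian}
There are relations $G=(G_1,\ldots,G_r)$ of $a$ such that $\p_yG(x,a)$ has rank $r$ and the following holds. If $A\in K[[x,s]]^m$ satisfies $A(x,0)=a$ and $G(x,A)=0$, where $s$ is any finite set of variables, then all relations of $a$ vanish at $A$.
\end{Lem}

\begin{proof}
Choose finitely many relations $F=(F_i)$ which generate the same ideal of $K[[x,y]]$ as all relations. Let $r$ be the rank of $\p_yF(x,a)$. Choose $G$ among the $F_i$, and number the $y_j$, so that $\Delta=\det(\p G_i/\p y_j)_{i,j\leq r}$ does not vanish at $a$. The $(r+1)$-minors of $\p_yF$ are relations, so they lie in the ideal $(F)$.

Consider the square matrix with rows indexed by $G_1,\ldots,G_r,F_i$, whose first $r$ columns are the derivatives with respect to $y_1,\ldots,y_r$ at $A$, and whose last column is $\p_{s_l}\bigl((G,F_i)(x,A)\bigr)$. Its determinant is $\Delta(x,A)\,\p_{s_l}(F_i(x,A))$. By the chain rule it is also a combination of $(r+1)$-minors of $\p_yF(x,A)$. So it lies in the ideal generated by $F(x,A)$.

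Suppose that $F(x,A)\neq0$, and let $o\geq1$ be its order in $s$. In characteristic $0$ some $\p_{s_l}(F_i(x,A))$ has order $o-1$ in $s$, while $\Delta(x,A)$ has order $0$ in $s$. This is a contradiction.
\end{proof}

Put $x'=(x_1,\ldots,x_{n-1})$. Let $\Lambda$ be a $K$-algebra without zero divisors, $t$ a finite set of variables, and $\Oo=\Lambda[[x,t]]$. Let $q\in\Lambda[[x',t]][x_n]$ be monic of degree $d\geq1$ with $q\equiv x_n^d \bmod (x',t)$. An {\it associate} of $q$ is an element $\varepsilon q\in\Oo$ with $\varepsilon(0)\in K^\times$. An element congruent to an associate modulo $q^2$ is again an associate. The next lemma is a version of Tougeron's Implicit Function Theorem \cite{To}.

\begin{Lem}\label{newton}
Let $G\in\Oo[[\eta_1,\ldots,\eta_r]]^r$ and $\nu\geq2$. Let $M$ be an $r\times r$ matrix over $\Oo$ such that $M\,\p_\eta G(0)=\varepsilon q\cdot\id$ for an associate $\varepsilon q$, and $MG(0)\in q^{\nu+1}\Oo^r$. Then there is exactly one $\zeta\in\Oo^r$ with $G(q^\nu\zeta)=0$. It is computable from $G$, $M$ and $q$.
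\end{Lem}

\begin{proof}
Write $G=\sum G_\alpha\eta^\alpha$ and $\varepsilon^{-1}MG(0)=q^{\nu+1}\gamma$. Then
$$\varepsilon^{-1}MG(q^\nu\zeta)=q^{\nu+1}\Bigl(\gamma+\zeta+q^{\nu-1}\varepsilon^{-1}M\sum_{|\alpha|\geq2}G_\alpha q^{\nu(|\alpha|-2)}\zeta^\alpha\Bigr).$$
As $\det M\neq0$, the equation is equivalent to the vanishing of the bracket. Since $q^{\nu-1}\in(x,t)$, this is a fixed point equation for a contraction of $\Oo^r$.
\end{proof}

\begin{Constr}
Let $n\geq1$ and let $G$ be as in Lemma \ref{jacobian}. Number the $y_j$ in any way such that $\Delta=\det(\p G_i/\p y_j)_{i,j\leq r}$ does not vanish at $a$. Let $\mu\in K[[x,y]]$ be computable from $\omega$, with $\mu(x,a)\neq0$. After a linear change of $x$ with rational coefficients, the initial form of $(\mu\Delta)(x,a)$ does not vanish at $(0,\ldots,0,1)$. Set
$$\delta=x_n\mu\Delta,\qquad M=x_n\mu\cdot(\p G_i/\p y_j)_{i,j\leq r}^{\rm adj}.$$
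The Weierstrass polynomial $q$ of $\delta(x,a)$ has a degree $d\geq1$ equal to its order. Put $\nu_j=3$ for $j\leq r$ and $\nu_j=4$ for $j>r$, and divide:
\begin{equation}\label{division}
a_j=\bar a_j+q^{\nu_j}\zeta_j,\qquad\deg_{x_n}\bar a_j<\nu_jd .
\end{equation}
Let $a'$ be the vector over $K[[x']]$ formed by the coefficients of the polynomials $q-x_n^d$ and $\bar a_j$. It satisfies
\begin{equation}\tag{E}
\delta(x,\bar a)\equiv0\bmod q,\qquad(MG)(x,\bar a)\equiv0\bmod q^4 .
\end{equation}
The first congruence is clear. For the second, expand $0=G(x,a)$ at $\bar a$ and multiply by $M(x,\bar a)$. This gives $(MG)(x,\bar a)+\delta(x,\bar a)q^3(\zeta_j)_{j\leq r}\equiv0\bmod q^4$. Replace $a'$ by $a'(0)+y'$, with new variables $y'$, and take remainders. Then (E) becomes a finite system of relations of $a'-a'(0)$ in $n-1$ variables.

Conversely, let $\ba'$ be a solution of (E) over $\Lambda[[x',t]]$ with constant term $a'(0)$, and let $\bq$, $\bar\ba$ be the corresponding polynomials. Setting $x'=t=0$ shows that $\delta(x,\bar\ba)$ is an associate of $\bq$. Choose any $\bz_{r+1},\ldots,\bz_m\in\Oo$. The congruences (E) persist when $\bq^4\bz_j$ is added to $\bar\ba_j$ for $j>r$. By Lemma \ref{newton} with $\nu=3$ there are unique $\bz_1,\ldots,\bz_r\in\Oo$ such that
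\begin{equation}\label{lift}
\ba_j=\bar\ba_j+\bq^{\nu_j}\bz_j\qquad(1\leq j\leq m)
\end{equation}
solves $G=0$. The vector $\ba$ is computable from $\omega$, $\ba'$ and $(\bz_j)_{j>r}$. It has no constant term, and $\delta(x,\ba)$ is an associate of $\bq$. By uniqueness, a specialization which takes $\ba'$ to $a'$ and $\bz_j$ to $\zeta_j$ for $j>r$ takes (\ref{lift}) to (\ref{division}).
\end{Constr}

\subsection{Embedded parametrizations}

Apart from computability and assertion (ii), the following is P\l oski's theorem \cite{Pl}.

\begin{Prop}\label{ploski}
Let $a$ and $\omega$ be as above. After a rational linear change of $x$ there are a nested space $E=\prod_j\Ce_{n_j}$, finitely many variables $t=(t_j)$, a vector $Y\in K[[x,t]]^m$ computable from $\omega$, and $\tau\in\m E$, such that
\begin{enumerate}
\item[(i)] $Y(x,\tau)=a$, and all relations of $a$ vanish at $Y$;
\item[(ii)] the linear map $L\colon E\to K[[x]]^m$, $e\mapsto\p_tY(x,\tau)\cdot e$, has a left inverse $\sigma$ which is a division operator.
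\end{enumerate}
In particular, the relations of $a$ have a common zero $Y(x,0)$ which is computable from $\omega$.
\end{Prop}

\begin{proof}
For $n=0$ we have $a=0$, and we take $E=0$ and $Y=0$. For $n\geq1$ use the Construction with $\mu=1$. By induction there are $E'$, $t'$, $Y'$, $\tau'$ for $a'-a'(0)$. The change of $x'$ which this may require does not affect the shape of $q$ or of (\ref{division}). Take $\ba'=a'(0)+Y'$, and $\bz_j=\zeta_j(0)+t_j$ with new variables $t_j$ for $j>r$. Let $Y$ be the vector (\ref{lift}). Put $E=E'\times\Ce_n^{m-r}$ and $\tau=(\tau',(\zeta_j-\zeta_j(0))_{j>r})$. Then $Y(x,\tau)=a$, and Lemma \ref{jacobian} applied to $Y(x,\tau+s)$ gives (i).

For (ii), fix $e=(e',(e_j)_{j>r})\in E$ and write $\dot P=\p_tP(x,\tau)\cdot e$ for $P\in K[[x,t]]$. We have to recover $e$ from $\dot Y$. Since $\tau'$ and $e'$ do not depend on $x_n$, the series $\dot\bq$ and $\dot{\bar\ba}_j$ are polynomials in $x_n$ of degrees less than $d$ and $\nu_jd$. Write $\delta(x,a)=\varepsilon q$. As $\delta(x,Y)$ is an associate of $\bq$, differentiation gives
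$$\p_y\delta(x,a)\cdot\dot Y\equiv\varepsilon\dot\bq\mod q .$$
So $\dot\bq$ is the remainder of $\varepsilon^{-1}\p_y\delta(x,a)\cdot\dot Y$ modulo $q$. Differentiating (\ref{lift}) gives
$$\dot Y_j-\nu_jq^{\nu_j-1}\zeta_j\dot\bq=\dot{\bar\ba}_j+q^{\nu_j}\dot\bz_j .$$
Division by $q^{\nu_j}$ yields $\dot{\bar\ba}_j$ and, for $j>r$, the component $e_j=\dot\bz_j$. The coefficients of $\dot\bq$ and of the $\dot{\bar\ba}_j$ form the vector $\p_{t'}Y'(x',\tau')\cdot e'$, from which $e'$ is recovered by induction. All these steps are division operators.
\end{proof}

Property (ii) makes the parametrization an embedding, and it remains one under perturbation.

\begin{Lem}\label{stable}
Let $Y\in K[[x,t]]^m$ and $\tau\in\m E$ satisfy {\rm (ii)}, and let $\bY$ be a model of $Y$ over $K[z]$. Let $N$ be large and let $\bar\tau$ be the truncation of $\tau$ modulo $\m^N$. Let $\be$ be the general element of $\m^NE$, whose coefficients are new variables $z'$, marked at $\tau-\bar\tau$. Then $\ba=\bY(x,\bar\tau+\be)$ is a model of $Y(x,\tau)$, and after freezing some of the $z_i$ the variables $z'$ are computable from $z$ and $\ba$.
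\end{Lem}

\begin{proof}
The first assertion is clear. Take $N>\lambda$ in Lemma \ref{truncate}, and freeze so that $\bY\equiv Y\bmod(x,t)^{N+1}$. Let $e_1,e_2$ be nested vectors of order $\geq N$ with coefficients in $K[z,z']$. By Taylor's formula,
$$\bY(x,\bar\tau+e_1)-\bY(x,\bar\tau+e_2)=(L+\Theta)(e_1-e_2),$$
where $\Theta$ is a matrix of series of order $\geq N$. The map
$$\sigma_N(L+\Theta)-\id=(\sigma_N-\sigma)L+\sigma_N\Theta$$
is $(N-\lambda)$-shifting. Therefore
$$\sigma_N\bigl(\bY(x,\bar\tau+e)-\bY(x,\bar\tau)\bigr)=e+h(e),$$
where $h(0)=0$ and $h$ is a contraction on the nested vectors of order $\geq N$. So $\be$ is the fixed point of the contraction $e\mapsto\sigma_N(\ba-\bY(x,\bar\tau))-h(e)$, and is computable from $z$ and $\ba$.
\end{proof}

\subsection{Lifting over a chart}

We use Popescu's theorem \cite{Po} in the following form \cite[Tags 07GC and 07CI]{St}. {\it Let $A$ be a regular Noetherian ring which contains a field $\Lf$ of characteristic $0$. Every $\Lf$-homomorphism from a finitely generated $\Lf$-algebra to $A$ factors through an algebra $\Lf[\eta]/(H_1,\ldots,H_\varrho)$, in finitely many variables $\eta$, in which $\det(\p H_i/\p\eta_j)_{i,j\leq\varrho}$ is invertible.}

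The next proposition is the central step. It is the only place where equations have to be polynomial in $y$.

\begin{Prop}\label{lifting}
Let $K_0\subseteq K$, and let $F$ be a vector over $K_0[[x,w]][y]$ which is computable over $K_0$. Let $b\in K_0[[x]]^p$ with $b(0)=0$, and let $Y\in K[[x,t]]^m$ satisfy $F(x,b,Y)=0$. Then there is a chart $\bb$ at $b$ over $K_0[z]$, without constant term, which has the following properties.
\begin{enumerate}
\item[(a)] Every series in $K_0[[x,w]]$ which is computable over $K_0$ and vanishes at $b$ also vanishes at $\bb$.
\item[(b)] Let $z'$ be further variables with marked values $z'^\circ$ in $K$, such that $Y$ is computable from $b$ and $z'^\circ$. Then, after freezing, $Y$ has a model $\bY$ over $K[z,z']$ with $F(x,\bb,\bY)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Step 1: Replacing the equations.} Let $\Pc\subseteq K_0[[x,w]]$ be the ring of series computable over $K_0$, and let $\pf$ be the ideal of those which vanish at $b$. Evaluation at $b$ identifies $D=\Pc/\pf$ with a subring of $K[[x,t]]$. Let $\Lf$ be the fraction field of $D$. The ring $A=K[[x,t]]\otimes_D\Lf$ is a localization of $K[[x,t]]$, hence regular. The solution $Y$ defines a homomorphism $\Lf[y]/(F)\to A$. Factor it through $\Lf[\eta]/(H)$ by Popescu's theorem.

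We adjust this presentation. Multiplying the $\eta_j$ by nonzero elements of $D$, we make their images lie in $K[[x,t]]$. Next we add $y$ to the variables $\eta$, and add to $H$ the equations which express $y$ by the old variables. A maximal minor $\Delta_H$ of $\p_\eta H$ is still invertible. Finally we clear denominators and lift from $D$ to $\Pc$. The result is a vector $H$ over $\Pc[\eta]$, where $\eta$ includes $y$, together with $\theta\in\Pc[\eta]$ and $\mu\in\Pc\setminus\pf$, such that
\begin{equation}\label{smooth}
\theta\Delta_H\equiv\mu,\qquad\mu F\equiv0\qquad\bmod\ (H)+\pf\Pc[\eta].
\end{equation}
Moreover, $H(x,b,Z)=0$ has a solution $Z$ over $K[[x,t]]$ whose $y$-part is $Y$.

The remaining components of $Z-Z(0)$ satisfy equations which are computable from $b$ and $Y$. By the last assertion of Proposition \ref{ploski}, in the variables $(x,t)$, we may replace $Z$ by another such solution which is computable from $b$ and $Y$. For (b) it now suffices to find a model $\bZ$ of $Z$ with $H(x,\bb,\bZ)=0$. Indeed, its $y$-part $\bY$ satisfies $\mu(x,\bb)F(x,\bb,\bY)=0$ by (a) and (\ref{smooth}), and $\mu(x,\bb)\neq0$.

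{\it Step 2: The case $n=0$.} We proceed by induction on $n$. For $n=0$ we take $\bb=b=0$, with no variables $z$. Here $\mu\in K_0^\times$, so $\Delta_H(Z(0))\neq0$. In the situation of (b), $Z$ has a model over $K[z']$. Freeze so that its constant term is $Z(0)$. Keep the components which do not correspond to columns of $\Delta_H$, and solve $H=0$ for the others by the formal Implicit Function Theorem. The solution is computable from $z'$, and by uniqueness it specializes to $Z$.

{\it Step 3: The chart for $n\geq1$.} Apply the Construction to $b$ over $K_0$, with $\omega$ empty and with the series $\mu$ of (\ref{smooth}). The assertions to be proved are invariant under the change of coordinates. We obtain $q$, $\bar b$, $\zeta$ and $b'$, all with coefficients in $K_0$ and independent of $t$. Divide
$$Z=\bar Z+q^3Z^+,$$
and let $Y'$ be the vector over $K[[x',t]]$ of coefficients of the polynomials $\bar Z_j$. Then
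\begin{equation}\label{lower}
H(x,\bar b,\bar Z)\equiv0\mod q^3 .
\end{equation}
Replace $b'$ by $b'(0)+w'$ and $Y'$ by $y'$, with new variables $w'$ and $y'$, and take remainders. Then (\ref{lower}) becomes a system $F'$ over $K_0[[x',w']][y']$, computable over $K_0$. It is again polynomial in $y'$.

Apply the induction hypothesis to $F'$, $b'-b'(0)$ and $Y'$. After adding $b'(0)$ we get a chart $\bb'$ at $b'$, in variables $z^{(1)}$. By (a) it satisfies (E). For $j>r$ let $\bz_j$ be a series in $x$ whose coefficients are new variables, marked at those of $\zeta_j$. Call these variables $z^{(2)}$, and put $z=(z^{(1)},z^{(2)})$. Formula (\ref{lift}) gives a model
$$\bb_j=\bar\bb_j+\bq^{\nu_j}\bz_j$$
of $b$ with $G(x,\bb)=0$. It is a chart: $\bq$ is the Weierstrass polynomial of $\delta(x,\bb)$, division by the powers of $\bq$ yields $\bar\bb$ and $z^{(2)}$, and $z^{(1)}$ is computable from $\bb'$.

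To prove (a), restrict $\bb$ to a line $z=z^\circ+s(\tilde z-z^\circ)$, where $\tilde z$ is any family in $K_0$. By Lemma \ref{jacobian}, every $P\in\pf$ vanishes at this restriction. Setting $s=1$, we see that the coefficients of $P(x,\bb)$ are polynomials in $z$ which vanish at all $\tilde z$. So $P(x,\bb)=0$.

{\it Step 4: The lifting.} Let $z'$ be as in (b). Then $Z$, $Y'$ and $Z^+$ are computable from $b$ and $z'^\circ$, and $b$ is computable from $b'$ and the marked values of $z^{(2)}$. We can thus use (b) of the induction hypothesis, with $(z^{(2)},z')$ as the further variables. After freezing it gives a model $\bar\bZ$ of $\bar Z$ over $K[z,z']$ with $H(x,\bar\bb,\bar\bZ)\equiv0\bmod\bq^3$. Take any model $\bZ^+$ of $Z^+$ over the same ring. Then $\bZ_1=\bar\bZ+\bq^3\bZ^+$ is a model of $Z$, and
$$H(x,\bb,\bZ_1)\equiv0\mod\bq^3 .$$
By (a) and (\ref{smooth}),
$$x_n\Delta(x,\bb)\cdot(\theta\Delta_H)(x,\bb,\bZ_1)\equiv\delta(x,\bb)\mod\bq^3,$$
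so the left hand side is an associate of $\bq$. Apply Lemma \ref{newton} with $\nu=2$ to the expansion of $H(x,\bb,\cdot)$ at $\bZ_1$ in the variables of the minor $\Delta_H$. As the matrix $M$ we take $x_n\Delta\theta$ times the adjoint of the corresponding Jacobian matrix, evaluated at $(\bb,\bZ_1)$. We obtain an exact solution $\bZ\equiv\bZ_1\bmod\bq^2$ which is computable from $(z,z')$. At the marked values $\bZ_1$ is already exact, so the correction vanishes there by uniqueness. Hence $\bZ$ is a model of $Z$.
\end{proof}

\section{The Stratified Rank Theorem}

It is convenient to prove the theorem for projections.

\begin{Thm}\label{projection}
Let $X$ be the felt defined by a finite system $F(x,w,y)=0$ in one of the following situations:
\begin{enumerate}
\item[(i)] $F$ has entries in $k[[x]][w,y]$, and $X\subseteq\Ce^p\times\Ce^m$;
\item[(ii)] $F$ has entries in $k[[x,w]][y]$, and $X\subseteq\m\Ce^p\times\Ce^m$;
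\item[(iii)] $n=1$, $F$ has entries in $k[[x,w,y]]$, and $X\subseteq\m\Ce^p\times\m\Ce^m$.
\end{enumerate}
Then $X$ is a countable disjoint union of cells on which the projection to $\Ce^p$ splits.
\end{Thm}

Theorem \ref{main} is case (i) for the graph of $f$, since the isomorphism of the graph with the source takes cells to cells. In the same way Theorem \ref{formal}(c) is case (iii), after subtracting the constant $g(0,0)$ from $g$. Theorem \ref{formal}(a) is case (ii) with $m=0$.

We verify the hypothesis of Proposition \ref{criterion}. Let $(b,a)$ and $K_0\subseteq K$ be as there.

\subsection{The polynomial case}

\begin{proof}[Proof in cases {\rm (i)} and {\rm (ii)}]
In case (i) translate $w$ by $b(0)\in K_0^p$. In both cases we may then assume that $b(0)=0$ and that $F$ is computable over $K_0$, with entries in $K_0[[x,w]][y]$.

The series $F(x,b,a(0)+y)$ are computable from $b$ over $K$ and vanish at $a-a(0)$. Apply Proposition \ref{ploski} with $\omega=b$, and add $a(0)$ to the result. We get $Y\in K[[x,t]]^m$, computable from $b$, and $\tau\in\m E$ such that
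$$F(x,b,Y)=0,\qquad Y(x,\tau)=a,$$
and such that (ii) of that proposition holds.

Apply Proposition \ref{lifting} to $b$ and $Y$, with no further variables. It gives a chart $\bb$ at $b$ over $K_0[z]$ and, after freezing, a model $\bY$ of $Y$ over $K[z]$ with $F(x,\bb,\bY)=0$. Let $\ba=\bY(x,\bar\tau+\be)$ be the model of $a$ over $K[z,z']$ from Lemma \ref{stable}. Since $\bb$ does not depend on $t$, we have $F(x,\bb,\ba)=0$. The variables $z$ are computable from $\bb$, and the variables $z'$ from $z$ and $\ba$. So $(\bb,\ba)$ is a chart at $(b,a)$. Undoing the translation and the change of $x$ preserves charts, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{The case of arcs}

\begin{proof}[Proof in case {\rm (iii)}]
Apply Lemma \ref{jacobian} to $(b,a)$ over $K$, with $\omega$ empty. Let $r_1$ be the rank of $\p_yG(x,b,a)$. For the minor $\Delta$ choose $r_1$ independent columns belonging to $y$, and complete them by columns belonging to $w$. Call the other components of $(w,y)$ free.

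In the Construction with $\mu=1$ we have $q=x^d$, and the lower level data are finitely many constants, which we keep fixed. Take $\bz_j=\zeta_j(0)+s_j$ for the free components of $w$, and $\bz_j=\zeta_j(0)+t_j$ for those of $y$. We obtain a computable vector $(W,Y)$ over $K[[x,s,t]]$ which specializes to $(b,a)$ at series $s^\circ(x)$, $t^\circ(x)$ without constant term. Note that $s^\circ$ has coefficients in $K_0$. By Lemma \ref{jacobian}, both $F$ and the $(r_1+1)$-minors of $\p_yG$ vanish at $(W,Y)$. So all columns of $\p_yG(x,W,Y)$ depend linearly on the $r_1$ chosen ones. Differentiate $G(x,W,Y)=0$ with respect to $t$. The columns of $\Delta$ are independent and the free components of $W$ do not involve $t$, so $\p_tW=0$. Thus $W=W(x,s)$.

We now descend to $K_0$. Let $\kappa$ be the constants of $W$. Fix a monic Gr\"obner basis of the ideal of polynomial relations of $\kappa$ over $K_0$. The standard monomials $\kappa^\beta$ form a $K_0$-basis of $K_0[\kappa]$. Expand coefficientwise
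$$w-W(x,s)=\sum_\beta\kappa^\beta W_\beta(x,s,w),\qquad W_\beta\in K_0[[x,s,w]]^p .$$
Division by the Gr\"obner basis can be carried out with symbolic coefficients, so each $W_\beta$ is computable over $K_0$. It vanishes at $(s^\circ,b)$, because this vector has coefficients in $K_0$.

Proposition \ref{lifting}(a), with $m=0$, gives a chart $(\bs,\bb)$ at $(s^\circ,b)$ over $K_0[z]$ at which all $W_\beta$ vanish. Hence $\bb=W(x,\bs)$. For the free components this reads $\bb_j=\bar b_j+x^{4d}(\zeta_j(0)+\bs_j)$, with constants in $K_0$. So $\bs$ is computable from $\bb$, and $\bb$ is a chart at $b$ over $K_0[z]$. Let $\bt$ be a vector of series without constant term whose coefficients are new variables, marked at $t^\circ$. Put $\ba=Y(x,\bs,\bt)$. The free components of $\ba$ give back $\bt$ in the same way. Thus $(\bb,\ba)$ is a chart satisfying $F=0$, and Proposition \ref{criterion} applies.
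\end{proof}

\section{Scope of the linearization principle}

\subsection{On the images of tactile maps}

Since the images $f(S)$ in Theorem \ref{main} are cells, we obtain an analogue of Chevalley's theorem on constructible sets.

\begin{Cor}\label{chevalley}
Let $k$ be algebraically closed. Every subset of $k[[x]]^p$ which is defined by an existential formula in the language of rings, with parameters from $k[[x]]$, is the set of $k$-points of a countable disjoint union of cells.
\end{Cor}

\begin{proof}
Such a set is a finite union of sets $f(X'(k))$, where $X$ and $f$ are as in Theorem \ref{main} and $X'\subseteq X$ is Zariski-open. By Theorem \ref{main} and Lemma \ref{partition}, $X'$ is a countable union of cells $S$ on which $f$ splits. As $k$ is algebraically closed, $S\to f(S)$ is surjective on $k$-points. So the given set is a countable union of cells. Lemma \ref{partition}, applied to the identity map, makes the union disjoint.
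\end{proof}

\subsection{On generic linearization}

We prove Theorem \ref{formal}(b). Initial modules are taken with respect to a monomial order which refines the degree. We use the Division Theorem in the following form \cite[Thm.~3.1, Prop.~3.2]{BH}. For a $\Ce$-linear map $\ell$ between finite free modules there is a textile linear map $\sigma_0$, which is $\Gamma$-shifting for some $\Gamma\in\Z$, such that $\pi=\ell\sigma_0$ is a projection onto the image of $\ell$. The kernel of $\pi$ consists of the vectors which have no monomial in the initial module of this image.

\begin{proof}[Proof of Theorem \ref{formal}{\rm (b)}]
{\it Step 1: Slices.} Call a subset of $X(k)$ a {\it slice} if, in suitable linear coordinates, it is the image of a map $\m^NE\to X(k)$, $e\mapsto Y(x,e)$, with these properties: $E$ is a nested space over $k$; the vector $Y\in k[[x,t]]^m$ solves the equations of $X$; the map has a textile left inverse; and each $\p_tY(x,e)\colon E\to\Ce^m$ has a linear left inverse which is $\Gamma$-shifting for some $\Gamma$.

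At each point of the $k_0$-scheme $X$ apply Proposition \ref{ploski} with $\omega$ empty, Lemma \ref{stable} with $\bY=Y$, and Lemma \ref{spread}. In the last lemma freeze all coefficients of $\be$ up to some degree, and let $R$ contain the constants of $Y$, $\bar\tau$ and $\sigma_N$. We obtain countably many subschemes which cover $X$. Their sets of $k$-points are $\m$-closed, because polynomials in the coefficients are locally constant. Each of these sets is a union of relatively $\m$-open subsets, one for each $k_0$-homomorphism $R\to k$.

These subsets are slices, after absorbing $\bar\tau$ and the frozen part of $\be$ into $Y$. Only the last property needs a comment. The proof of Lemma \ref{stable} shows that $\sigma_N\p_tY(x,\bar\tau)-\id$ is $1$-shifting. This persists under $R\to k$ and when an element of $\m^NE$ is added to $\bar\tau$. The geometric series then gives the left inverse.

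{\it Step 2: Choice of a point.} The space $X(k)$ is complete. By Baire's theorem, every nonempty $\m$-open subset of $X(k)$ contains a nonempty $\m$-open subset $\Omega$ which lies in one slice. Linearizability is an open condition, so it suffices to find one point of $\Omega$ where it holds.

Let $\hat E\supseteq E$ be the free $\Ce$-module with one component for each $t_j$. Put $\Phi=g(x,Y(x,t))$ and $\Mc_e=\p_t\Phi(x,e)\cdot\hat E$. Among the $e$ with $Y(x,e)\in\Omega$ choose one for which the initial module $\In(\Mc_e)$ is maximal. After translations we have $e=0$ and $\Phi(x,0)=0$. The initial monomials of a standard basis of $\Mc_0$ are not changed by perturbations of high order. Hence $\In(\Mc_e)\supseteq\In(\Mc_0)$ for all $e\in E$ of high order, and equality holds by maximality. Let $\ell=\p_t\Phi(x,0)$ on $\hat E$, with $\sigma_0$ and $\pi$ as above. For these $e$ we get
\begin{equation}\label{transversal}
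\Mc_e\cap\ker\pi=0 .
\end{equation}

{\it Step 3: Linearization.} Let $L=\p_tY(x,0)$, and let $\sigma$ be the left inverse of $L|_E$ from Step 1. If $\xi\in\hat E$ has high order, then $Y(x,s\xi)\in\Omega$ for all $s\in k$. Hence $Y(x,s\xi)=Y(x,e(s))$, where the coefficients of $e(s)\in E$ are polynomials in $s$. Differentiating at $s=0$ gives $L\xi\in L(E)$, so $L\sigma L\xi=L\xi$. Since $\ell$ factors through $L$, the map $\sigma_1=\sigma L\sigma_0\colon\Ce^p\to E$ satisfies $\ell\sigma_1=\pi$ on vectors of high order.

We finish as in \cite{HM,BH}. Write $\Phi=\ell+h$ on $B=\m^NE$, with $N$ large. Then $\sigma_1h$ is a contraction of $B$, so $u=\id+\sigma_1h$ is a textile automorphism of $B$, and $\pi\Phi=\ell+\pi h=\ell u$. Thus $\pi\Phi u^{-1}=\ell$. Any derivative of $\Phi u^{-1}$ in a direction from $B\cap\ker\ell$ lies in $\ker\pi$ and in some $\Mc_e$. It vanishes by (\ref{transversal}). So $\Phi u^{-1}$ is constant along $B\cap\ker\ell$.

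By choosing bases in the spaces of textile linear forms, we identify $\ell\colon B\to\ell(B)$ with a projection $k^I\times k^J\to k^I$. Then $v=\pi$ maps $\Phi(B)$ bijectively to $k^I$, with textile inverse $\Phi u^{-1}|_{k^I\times0}$. This linearizes $f$ on the $\m$-open subset $Y(x,B)$ of $\Omega$.
\end{proof}

\subsection{On the necessity of the hypotheses}\label{seccounter}

For Theorem \ref{formal}(d) we construct a map whose fibres jump along a Cantor set. Let $\Sigma$ be the set of series in $x_1k[[x_1]]$ with all coefficients in $\{0,1\}$, and let $\Sigma_j$ consist of its $2^j$ polynomials of degree $\leq j$. For $j\geq1$ put
$$P_j(x_1,w)=\prod_{\varsigma\in\Sigma_j}(w-\varsigma),\qquad d_j=2^{j+1}-1 .$$
For $w\in x_1k[[x_1]]$ we have
$$\w P_j(x_1,w)=\sum_{i\geq1}\#\{\varsigma\in\Sigma_j;\ \w(w-\varsigma)\geq i\}.$$
For $i\leq j+1$ the $i$-th summand is at most $2^{j+1-i}$, with equality if $w\in\Sigma$. If $w\notin\Sigma$ and $j$ is large, the summands with $i\geq j+1$ vanish. Therefore
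\begin{equation}\label{cantor}
w\in\Sigma\quad\Longleftrightarrow\quad\w P_j(x_1,w)\geq d_j\ \text{ for all }j .
\end{equation}
Define $e_0=0$, $r_j=e_{j-1}+1$ and $e_j=r_jd_j$, and set
$$H(x_1,t,w)=\sum_{j\geq1}t^{e_j}P_j(x_1,w)^{r_j},\qquad g=\bigl(y_1,\ H(x_1,y_2,y_1)+y_3(x_2-x_1y_2)\bigr).$$
Let $f\colon\m\Ce^3\to\Ce^2$ be induced by $g$. The {\it slope} of $a\in\m\Ce^3$ is the coefficient of $x_1$ in $a_2$.

\begin{Lem}\label{slopes}
For each $w\in\Sigma$ there is a $b_w\in\Ce$ such that the slope takes all values in $k$ on $f^{-1}(w,b_w)$. Conversely, if the slope takes infinitely many values on $f^{-1}(w,b)$, then $w(x_1,0,\ldots,0)\in\Sigma$.
\end{Lem}

\begin{proof}
For $w\in\Sigma$, by (\ref{cantor}),
$$b_w=\sum_{j\geq1}x_2^{e_j}x_1^{-e_j}P_j(x_1,w)^{r_j}$$
is a power series of order $\geq3$, and $b_w(x_1,x_1t)=H(x_1,t,w)$. For $\alpha\in k$ write $b_w-b_w(x_1,\alpha x_1^2)=a_3\cdot(x_2-\alpha x_1^2)$ with $a_3\in\m$. Then $f(w,\alpha x_1,a_3)=(w,b_w)$.

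For the converse set $x_3=\cdots=x_n=0$. Given $a\in f^{-1}(w,b)$, the equation $t=a_2(x_1,x_1t)$ has a unique solution $t\in x_1k[[x_1]]$, and its linear coefficient is the slope of $a$. Substituting $x_2=x_1t$ shows that this solution is a root of
$$H(x_1,t,w(x_1,x_1t))-b(x_1,x_1t)\in k[[x_1,t]].$$
A nonzero series has finitely many prime factors and hence finitely many roots. So this series is zero.

A series in $x_1$ and $x_1t$ contains only monomials $x_1^it^l$ with $l\leq i$. Consider the coefficient of $x_1^it^{e_j}$ for $i<e_j-e_{j-1}$. Neither $b$ nor a summand of $H$ other than the $j$-th contributes to it. It follows that
$$r_j\cdot\w P_j(x_1,w(x_1,0))\geq e_j-e_{j-1}>r_j(d_j-1)$$
for all $j$. By (\ref{cantor}), $w(x_1,0)\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}{\rm (d)}]
Suppose that $\m\Ce^3$ is covered by countably many cells on which $f$ splits. After extending scalars, $k$ is uncountable and algebraically closed. For each $w\in\Sigma$ there is then a cell $S$ such that the slope takes infinitely many values on $S\cap f^{-1}(w,b_w)$. As $\Sigma$ is uncountable, one cell $S$ serves for infinitely many $w$.

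Write $f|_S=\varphi\times\ell$. After moving finitely many coordinates into $V$ and $U$, the slope is a function on $V$. The set $U_\infty$ of points of $U$ over which it takes infinitely many values is constructible. So $U_\infty\times\A^I$ is a finite union of irreducible sets. By Lemma \ref{slopes}, each coefficient of $w(x_1,0,\ldots,0)$ takes only the values $0$ and $1$ there, and is therefore constant on each of these sets. But $U_\infty\times\A^I$ contains $(w,b_w)$ for infinitely many $w\in\Sigma$, a contradiction.
\end{proof}

\begin{Rems}
(a) Finitely many cells do not suffice in Theorem \ref{main}. Cells are $\m$-closed, so in a finite partition they are $\m$-open, and $f$ would be linearizable everywhere. But $a\mapsto a^2$ has fibres with exactly two points in every neighbourhood of $0$.

(b) The theorem fails for textile maps, even under the Order Condition. The map $\sum a_ix^i\mapsto\sum(a_i^2-a_i^3)x^i$ has tangent map $0$ at $0$ and satisfies that condition with the scission $0$. Its fibre $\{0,1\}^\N$ over $0$ is not a countable union of products of varieties with affine spaces.

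(c) The theorem fails for the Frobenius map in positive characteristic. This map is injective and has zero differential, which forces $I=J=\emptyset$ on every cell. But the generic point of $\Ce$ lies in no subscheme of finite type.
\end{Rems}

\section{Outlook and unsolved problems}

Three questions are left open by the arguments above.

(a) {\it Truncations.} The trivialization in \cite[Thm.~5.1]{BH} is compatible with the passage to jets. We have not shown this for our cells. Can they be chosen so that their truncation maps are affine bundles in all large degrees? This would be a step towards a motivic measure on felts in several variables.

(b) {\it Convergence.} Suppose that $k$ is a valued field and that the equations have convergent coefficients. Can $u$ and $v$ be chosen analytic in the sense of \cite{HM} on the convergent points?

(c) {\it Other series $g$.} The example of section \ref{seccounter} is built from a lacunary series. Which classes of transcendental series, for instance those generated by the exponential function, still satisfy Theorem \ref{main} for $n\geq2$?

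\begin{thebibliography}{BPR}

\bibitem[Ar]{Ar} M. Artin, {\it On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[BPR]{BPR} M. Bilski, A. Parusi\'nski, G. Rond, {\it Local topological algebraicity of analytic function germs}, J. Algebraic Geom. 26 (2017), 177--197.

\bibitem[BH]{BH} C. Bruschek, H. Hauser, {\it Arcs, cords and felts -- six instances of the linearization principle}, Amer. J. Math. 132 (2010), 941--986. Numbering as in arXiv:1006.5295.

\bibitem[DL]{DL} J. Denef, F. Loeser, {\it Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999), 201--232.

\bibitem[Dr]{Dr} V. Drinfeld, {\it On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[Ha]{Ha} H. Hauser, {\it The classical Artin approximation theorems}, Bull. Amer. Math. Soc. 54 (2017), 595--633.

\bibitem[HM]{HM} H. Hauser, G. M\"uller, {\it A rank theorem for analytic maps between power series spaces}, Publ. Math. IH\'ES 80 (1994), 95--115.

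\bibitem[HW]{HW} H. Hauser, S. Woblistin, {\it Arquile varieties -- varieties consisting of power series in a single variable}, Forum Math. Sigma 9 (2021), e78.

\bibitem[P\l]{Pl} A. P\l oski, {\it Formal and convergent solutions of analytic equations}, arXiv:1505.04709.

\bibitem[Po]{Po} D. Popescu, {\it General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[Sp]{Sp} M. Spivakovsky, {\it A new proof of D. Popescu's theorem on smoothing of ring homomorphisms}, J. Amer. Math. Soc. 12 (1999), 381--444.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks Project}, chapter ``Smoothing Ring Maps''.

\bibitem[To]{To} J.-C. Tougeron, {\it Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
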